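\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{remk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The optimal H\"older exponent for invariant foliations]{The optimal H\"older exponent for the invariant foliation of a $C^0$-integrable twist map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnaud and Zavidovique showed that the invariant foliation of a $C^0$-integrable $C^1$ symplectic twist diffeomorphism of the annulus is $\frac12$-H\"older. We find the whole range of valid exponents. Under the same hypotheses,
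\begin{itemize}
\item the foliation is $\alpha$-H\"older for every $\alpha<\frac34$;
\item it need not be $\frac34$-H\"older.
\end{itemize}
We also prove that the rotation number is $\alpha$-H\"older in the cohomology class for every $\alpha<1$, and need not be Lipschitz. Both limiting exponents are attained when the torsion is Dini continuous.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Main results}
We consider symplectic twist diffeomorphisms of $\A=\T\times\R$ whose invariant graphs fill the annulus, and we ask three questions about these graphs.
\begin{itemize}
\item If two of them enclose a small area, how far apart can they be at one point?
\item How different can their rotation numbers be?
\item Which of the resulting bounds are optimal?
\end{itemize}

\begin{defi}
A symplectic twist diffeomorphism $f$ is \emph{$C^0$-integrable} if $\A$ has a continuous foliation whose leaves are $f$-invariant graphs. We label the leaves by their means: the leaf $c\in\R$ is the graph of $\eta_c:\T\to\R$, where $\int_\T\eta_c=c$. Its rotation number, for a fixed lift of $f$, is $\rho(c)$.
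\end{defi}

For exact maps, this property is equivalent to the absence of conjugate points, by a theorem of Cheng and Sun \cite{CS}; see also \cite{FL}. The leaves are Lipschitz by Birkhoff's theorem, and Arnaud \cite{A} proved that a Baire generic leaf is $C^1$.

The transversal regularity was studied by Arnaud and Zavidovique in \cite{AZ}; see \cite[\S5.7]{Z} for a survey. For $f$ of class $C^1$, they proved two results.
\begin{itemize}
\item The generating function $u(\theta,c)=\int_0^\theta(\eta_c-c)$ is $C^1$, and $h_c=\mathrm{Id}+\partial_cu(\cdot,c)$ semi-conjugates the dynamics on the leaf $c$ to a rotation \cite[Theorem 1.1]{AZ}.
\item The map $c\mapsto\eta_c$ is locally $\frac12$-H\"older for the uniform norm \cite[Theorem 1.2]{AZ}.
\end{itemize}
To our knowledge, the exponent $\frac12$ has not been improved for such maps. The related results of \cite{AZ2,Zh} on weak K.A.M. solutions concern $u$, and not its derivative $\eta_c-c$. Our first result raises the exponent with no additional hypothesis.

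\begin{theorem}\label{Tholder}
Let $f:\A\to\A$ be a $C^0$-integrable $C^1$ symplectic twist diffeomorphism. Then, on every compact interval of $c$'s,
\begin{itemize}
\item $c\mapsto\eta_c$ is $\alpha$-H\"older for the uniform norm, for every $\alpha<\frac34$;
\item $c\mapsto\rho(c)$ is $\alpha$-H\"older for every $\alpha<1$.
\end{itemize}
\end{theorem}

Our second result says that neither range can be enlarged, even by its endpoint.

\begin{theorem}\label{Tsharp}
Arbitrarily $C^1$-close to $f_0(\theta,r)=(\theta+r,r)$, there is a $C^0$-integrable $C^1$ symplectic twist diffeomorphism, of class $C^\infty$ outside $\T\times\{0\}$, such that
$$\frac{\eta_{b_j}(0)-\eta_{a_j}(0)}{(b_j-a_j)^{3/4}}\longrightarrow+\infty
\qquad\text{and}\qquad
\frac{\rho(b_j)-\rho(a_j)}{b_j-a_j}\longrightarrow+\infty$$
for two sequences $a_j<b_j$ tending to $0$.
\end{theorem}

Theorem \ref{Tholder} comes from a quantitative statement. Let $J$ be a compact interval, and let $\T\times[-B,B]$ contain the leaves with labels in $J+[-2,2]$. We denote by $\omega$ the modulus of continuity of the torsion of $f$ on this compact annulus (see Subsection \ref{ssnota}), and we put
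$$\Omega(\ell)=\exp\int_\ell^1\frac{\omega(x)}{x}\,dx,\qquad 0<\ell\le1.$$

\begin{theorem}\label{Tquant}
Let $f$ be as in Theorem \ref{Tholder}. There is $C>0$ such that, for all $a<b$ in $J$ with $\ell=b-a\le1$,
\begin{gather}
\|\eta_b-\eta_a\|_\infty^4\le C\|\eta_b-\eta_a\|_{L^3}^3\le C^2\ell^2\big(\rho(b)-\rho(a)\big),\label{Egap}\\
\rho(b)-\rho(a)\le C\,\ell\,\Omega(\ell)^C.\label{Erho}
\end{gather}
\end{theorem}

\begin{cor}\label{Cdini}
Assume moreover that the torsion is locally Dini continuous, that is $\int_0^1\omega(x)x^{-1}dx<\infty$ for every $J$. This holds if $f$ is $C^{1+\gamma}$ for some $\gamma>0$. Then $c\mapsto\eta_c$ is locally $\frac34$-H\"older and $\rho$ is locally biLipschitz. Every semi-conjugacy $h_c$ is absolutely continuous, and $\|h_c'\|_{L^3}$ is locally bounded in $c$.
\end{cor}

\begin{remk}
The optimality in Theorem \ref{Tsharp} concerns $C^1$ maps, which is the class considered in \cite{AZ}. We do not claim that $\frac34$ is optimal in Corollary \ref{Cdini}. Nor do we address the question of \cite{AZ} about Denjoy leaves.
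\end{remk}

\subsection{Some notations and definitions}\label{ssnota}
We write $\T=\R/\Z$. The $C^k$ norm of a function is the largest supremum norm of its partial derivatives of order at most $k$.

\begin{defi}
A \emph{symplectic twist diffeomorphism} is an area preserving $C^1$ diffeomorphism $f$ of $\A$, isotopic to the identity, with a lift $F=(F_1,F_2)$ such that each $r\mapsto F_1(\theta,r)$ is an increasing diffeomorphism of $\R$. Its \emph{torsion} is the positive continuous function $s=\partial_rF_1$.
\end{defi}

We use Birkhoff's theorem in the following form \cite{H}: every invariant essential simple closed curve of such a map is a Lipschitz graph, and the Lipschitz constant is uniform for the curves contained in a given compact set.

We also use two classical facts about a smooth Hamiltonian $H(t,q,p)$.
\begin{itemize}
\item[(H1)] Its orbits are the integral curves of the kernel of $d(p\,dq-H\,dt)$. So a diffeomorphism that pulls back the form $p\,dq-H\,dt$ to the corresponding form of another Hamiltonian maps orbits to orbits.
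\item[(H2)] If the flow is complete and $S_t+H(t,q,S_q)=0$, then the flow carries the graphs of $S_q(t,\cdot)$ to one another. This holds in any dimension.
\end{itemize}

\subsection{Content of the different sections}
\begin{itemize}
\item Section \ref{Supper} proves Theorems \ref{Tquant} and \ref{Tholder} and Corollary \ref{Cdini}. We join consecutive points of an orbit by straight segments, as Moser does in \cite{M}, and count the crossings of these segments in two ways. The resulting cubic identity is an analogue of Crofton's formula for the cubes of the chords of a convex set \cite{Sa}, and is close in spirit to the interaction estimate of Golse and Perthame \cite{GP}. We deduce from it a monotonicity formula for $\rho$.
\item Section \ref{Stransp} builds perturbations of the free particle that change the final momentum of no orbit, but separate two invariant curves as much as possible in between. One step adds oscillations of increasing frequencies, in the manner of Nash \cite{N}.
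\item Section \ref{Ssharp} turns these Hamiltonians into twist maps and proves Theorem \ref{Tsharp}.
\end{itemize}

\section{Proof of Theorems \ref{Tquant} and \ref{Tholder}}\label{Supper}

In this section all labels belong to $J+[-2,2]$, and $C$ denotes various constants depending only on $f$, $J$ and $B$. We write $X\asymp Y$ for $X/C\le Y\le CX$.

\subsection{Some generalities}
Let $g_c(\theta)=F_1(\theta,\eta_c(\theta))$ be the lifted dynamics on the leaf $c$. It is an increasing homeomorphism of $\R$, and its inverse is the first component of $F^{-1}(\theta,\eta_c(\theta))$. By Birkhoff's theorem, $\eta_c$, $g_c$ and $g_c^{-1}$ are $C$-Lipschitz. The twist condition gives $g_b-g_a\asymp\eta_b-\eta_a>0$ for $a<b$. The function $\rho$ is continuous and non-decreasing.

We use on $\A$ the $C^1$ coordinates $(\theta,v)$, where $v=F_1(\theta,r)-\theta$. The area is then $\kappa(\theta,v)\,d\theta\,dv$ with $\kappa=1/s$. To the point $(\theta,v)$ we attach the \emph{segment} $t\in[0,1]\mapsto\theta+tv\in\T$.

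Fix $(t,q)\in[0,1]\times\T$. The segment with velocity $v$ through $(t,q)$ is attached to the point $(q-tv,v)$. This point lies below, on or above the leaf $c$ according as
$$\phi_c(v)=g_c(q-tv)-q-(1-t)v$$
is positive, zero or negative. The difference quotients of $\phi_c$ lie in $[-C,-1/C]$, so $\phi_c$ has a unique zero $V_c(t,q)$. For $a<b$, put $\theta=q-tV_b(t,q)$. Then $\phi_a(V_a)-\phi_a(V_b)=\phi_b(V_b)-\phi_a(V_b)=g_b(\theta)-g_a(\theta)$. Hence
\begin{equation}\label{EV}
(V_b-V_a)(t,q)\asymp(\eta_b-\eta_a)(\theta),\qquad\text{where } q=(1-t)\theta+tg_b(\theta).
\end{equation}
In particular $V_c$ is strictly increasing in $c$. When two segments meet, the one from the higher leaf is the faster.

\subsection{Counting the crossings}
For $a<b$, we define
$$D(a,b)=\iint_{a<c<c'<b}\big(\rho(c')-\rho(c)\big)\,dc\,dc'.$$

\begin{proposition}\label{Pcrofton}
We have
$$D(a,b)=\int_0^1\!\!\int_\T\ \iint_{V_a<v<v'<V_b}(v'-v)\,\kappa(q-tv,v)\,\kappa(q-tv',v')\,dv\,dv'\,dq\,dt.$$
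\end{proposition}

\begin{proof}
Let $c(z)$ be the label of the leaf through $z$, and let
$$\mathcal P=\{(z,z')\in\A^2:\ a<c(z)<c(z')<b\}.$$
The map $f\times f$ preserves $\mathcal P$ and the product of the areas. For $z=(\theta,v)$ and $z'=(\theta',v')$, let $\nu(z,z')$ be the number of times $t\in(0,1]$ at which the two segments meet. We compute $\int_{\mathcal P}\nu$ in two ways.

For fixed $v\ne v'$, the map $(t,q)\mapsto(q-tv,q-tv')$ from $(0,1]\times\T$ to $\T^2$ has Jacobian $|v'-v|$, and $(\theta,\theta')$ has $\nu(z,z')$ preimages. The corresponding pair is in $\mathcal P$ exactly when $V_a(t,q)<v<v'<V_b(t,q)$. By the area formula, $\int_{\mathcal P}\nu$ is the right-hand side of the statement.

On the other hand, on $\mathcal P$ we have
$$\nu(z,z')=\lfloor\theta'-\theta+v'-v\rfloor-\lfloor\theta'-\theta\rfloor .$$
This is clear if $v'>v$. If $v'\le v$, the segments do not meet at any $t\in[0,1]$, and both sides vanish. Thus $\nu=v'-v+\psi-\psi\circ(f\times f)$, where $\psi$ is the fractional part of $\theta'-\theta$, and so $\int_{\mathcal P}\nu=\int_{\mathcal P}(v'-v)$. By invariance we may replace $v'-v$ by its Birkhoff averages, which converge boundedly to $\rho(c(z'))-\rho(c(z))$. The map $z\mapsto c(z)$ sends the area to Lebesgue measure, because $\int_\T\eta_c=c$. Therefore $\int_{\mathcal P}\nu=D(a,b)$.
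\end{proof}

The integral of $v'-v$ over $\{V_a<v<v'<V_b\}$ is $\frac16(V_b-V_a)^3$. Moreover $\kappa\asymp1$, and the change of variable $\theta\mapsto q$ in \eqref{EV} is uniformly biLipschitz. We obtain
\begin{equation}\label{EL3}
\|\eta_b-\eta_a\|_{L^3}^3\asymp D(a,b)\le(b-a)^2\big(\rho(b)-\rho(a)\big).
\end{equation}
The function $d=\eta_b-\eta_a$ is positive, bounded by $C$ and $C$-Lipschitz. It is therefore at least $\frac12\|d\|_\infty$ on an arc of length $\|d\|_\infty/C$, and $\|d\|_\infty^4\le C\|d\|_{L^3}^3$. This proves \eqref{Egap}.

Since $\rho$ is bounded, we already recover the $\frac12$-H\"older estimate of \cite{AZ}. With \eqref{EV}, it gives
\begin{equation}\label{Ehalf}
V_b-V_a\le C\sqrt{b-a}\qquad\text{for all } a<b \text{ in } J+[-2,2].
\end{equation}

\subsection{A monotonicity formula}
Fix $c_0\in J$, and put $E(\ell)=D(c_0-\ell,c_0+\ell)$ for $0<\ell\le1$. The function $E$ is positive and $C^1$, with
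\begin{equation}\label{Eder}
E'(\ell)=2\ell\big(\rho(c_0+\ell)-\rho(c_0-\ell)\big).
\end{equation}
The next statement says that $E(\ell)/\ell^3$ is almost non-decreasing.

\begin{proposition}\label{Pmono}
We have $\ell E'(\ell)\ge\big(3-C\omega(\sqrt\ell)\big)E(\ell)$.
\end{proposition}

\begin{proof}
Consider on $[0,1]\times\T$ the measure
$$dm=\tfrac16\,\kappa\big(q-tV_{c_0},V_{c_0}\big)^2\,dt\,dq.$$
For fixed $(t,q)$, the points $(q-tv,v)$ with $V_{c_0-2\ell}\le v\le V_{c_0+2\ell}$ form a set of diameter at most $C\sqrt\ell$, by \eqref{Ehalf}. The same is true in the coordinates $(\theta,r)$. As $\omega$ is subadditive, the oscillation of $\log\kappa$ on this set is at most $C\omega(\sqrt\ell)$. By Proposition \ref{Pcrofton}, with $\eps=C\omega(\sqrt\ell)$,
\begin{equation}\label{Efreeze}
e^{-\eps}D(c,c')\le\int(V_{c'}-V_c)^3\,dm\le e^{\eps}D(c,c')
\end{equation}
whenever $c_0-2\ell\le c<c'\le c_0+2\ell$.

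Let $a=c_0-\ell$, $b=c_0+\ell$ and $0<h<\ell$. Since $V_c$ increases with $c$,
$$V_b-V_a\le\frac1h\int_b^{b+h}V_c\,dc-\frac1h\int_{a-h}^aV_c\,dc=\frac1h\int_{a-h}^b(V_{c+h}-V_c)\,dc.$$
We take cubes, apply H\"older's inequality in $c$, integrate against $m$ and use \eqref{Efreeze}:
$$E(\ell)\le e^{2\eps}\,\frac{(2\ell+h)^2}{h^3}\int_{a-h}^bD(c,c+h)\,dc.$$
For $0<x<x'<h$, the monotonicity of $\rho$ gives
$$\int_{a-h}^b\big(\rho(c+x')-\rho(c+x)\big)dc\le(x'-x)\big(\rho(b+h)-\rho(a-h)\big).$$
Integrating in $(x,x')$, we get $\int_{a-h}^bD(c,c+h)\,dc\le\frac{h^3}6\big(\rho(b+h)-\rho(a-h)\big)$. We let $h\to0$ and use \eqref{Eder}:
$$E(\ell)\le e^{2\eps}\,\frac{2\ell^2}{3}\big(\rho(b)-\rho(a)\big)=e^{2\eps}\,\frac\ell3\,E'(\ell).$$
We conclude with $e^{-2\eps}\ge1-2\eps$.
\end{proof}

Integrating $E'/E$ between $\ell$ and $1$, we find
$$E(\ell)\le E(1)\,\ell^3\exp\Big(C\int_\ell^1\frac{\omega(\sqrt x)}x\,dx\Big)=E(1)\,\ell^3\,\Omega(\sqrt\ell)^{2C}\le C\ell^3\,\Omega(\ell)^{2C}.$$
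Now let $a<b$ be in $J$, with $\ell=b-a\le1$, and let $c_0$ be their midpoint. Keeping only the pairs $c<a$, $c'>b$ in the definition of $E(\ell)$, we have $E(\ell)\ge\frac{\ell^2}4(\rho(b)-\rho(a))$. This gives \eqref{Erho} and ends the proof of Theorem \ref{Tquant}.

\subsection{Proof of Theorem \ref{Tholder} and Corollary \ref{Cdini}}
As $\omega(x)\to0$ when $x\to0$, we have $\Omega(\ell)=O(\ell^{-\gamma})$ for every $\gamma>0$. So Theorem \ref{Tholder} follows from \eqref{Egap} and \eqref{Erho}.

In the Dini case, $\Omega$ is bounded. Then $\rho$ is locally Lipschitz, $\|\eta_b-\eta_a\|_\infty\le C\ell^{3/4}$ and $\|\eta_b-\eta_a\|_{L^3}\le C\ell$. Since $\ell=\|\eta_b-\eta_a\|_{L^1}\le\|\eta_b-\eta_a\|_{L^3}$, inequality \eqref{Egap} also gives $\ell\le C(\rho(b)-\rho(a))$. Finally, by \cite[Theorem 1.1]{AZ},
$$h_c(\theta)=\lim_{\ell\to0}\int_0^\theta\frac{\eta_{c+\ell}-\eta_c}{\ell}.$$
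The integrands are bounded in $L^3$, so $h_c$ is the primitive of any of their weak limits. This proves Corollary \ref{Cdini}.

\section{Transparent Hamiltonians}\label{Stransp}

We write $H_\circ=\frac12p^2$.

\begin{defi}
A smooth Hamiltonian $H(t,q,p)$ on $\R\times\A$ is \emph{transparent} if $H-H_\circ$ has compact support and every orbit has the same momentum $p$ near $t=-\infty$ and near $t=+\infty$. For the orbit through $(t,q,p)$, we denote this common value by $I_H(t,q,p)$.
\end{defi}

The function $I_H$ is a smooth first integral. For each $t$, $I_H(t,\cdot)$ is the composition of $p$ with an area preserving diffeomorphism of $\A$. The goal of this section is the following statement.

\begin{proposition}\label{Pham}
For all $\eps,A>0$, there are an integer $N\ge A$, a transparent Hamiltonian $H$ and numbers $0<c\le p_*\le\eps$ such that
\begin{enumerate}
\item $H-H_\circ$ is supported in $\{1\le|t|\le3N,\ |p|\le\eps\}$ and $\|H-H_\circ\|_{C^2}\le\eps$;
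\item $I_H(0,0,0)=0$ and $I_H(0,0,p_*)=c$;
\item $p_*^4\ge A\,Nc^3$.
\end{enumerate}
\end{proposition}

There are two steps. We first amplify a momentum of size almost $1/R$ by a factor almost $\sqrt R$, within a time $R$. This falls just short of (3). We then show that the same effect can be obtained in a time $N$ much shorter than $R$.

\subsection{Amplifying a small momentum}

\begin{lemma}\label{Lfocus}
For every large enough integer $n$ and every $R\ge e^2n$, put $M=(\log n)^2$ and $c=e^{-3\sqrt n}/R$. There are a transparent $H$ and $p_*\in[c,\frac1n]$ such that
\begin{enumerate}
\item $H-H_\circ$ is supported in $\{n\le|t|\le R,\ |tp|\le1\}$;
\item $|H_{pp}-1|\le n^{-1/4}$, and $|\partial_t^i\partial_q^j\partial_p^l(H-H_\circ)|\le\sqrt n\,|t|^{l-i-2}$ for $i+j+l\le2$;
\item $I_H(0,0,0)=0$, $I_H(0,0,p_*)=c$ and $p_*^2\ge c^2R^{1-1/M}/(e^2n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
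We work first with $q\in\R$. We prescribe $H$ for negative times, together with the flow from $-t$ to $t$. These data determine $H$ for positive times.

\smallskip\noindent\emph{Construction.}
We use the variables $\tau=\log|t|$, $P=|t|p$ and $z=(q,P)$. Let $\delta=n^{-1/2}$. Fix a smooth $\psi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
\begin{gather*}
\varphi(\tau)=\psi(1+\log n-\tau)\,\psi(1+\tau-\log R),\\
k(\tau,z)=1+M\varphi(\tau)\,\psi(2+\delta\log|z|),\qquad
w=\frac{k_\tau+k-1}{2k},\qquad W=kP^2.
\end{gather*}
Thus $k=1$ if $|z|\ge e^{-1/\delta}$ or $\tau\notin(\log n,\log R)$. For $|z|\le e^{-2/\delta}$, $k$ equals $k_*(\tau)=1+M\varphi(\tau)$. In particular all these functions are smooth at $z=0$.

We write $g=O_j(\lambda)$ if, for all $i$ and all multi-indices $\mu$,
$$|\partial_\tau^i\partial_z^\mu g|\le CM^C\lambda\,|z|^{j-|\mu|}\qquad(z\ne0),$$
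where $C$ depends on $(i,\mu)$ but not on $n$ or $R$. Note that $M^C\delta\to0$ as $n\to\infty$. The functions $k$ and $w$ are $O_0(1)$. Each derivative of $k$ in $z$ produces a factor $\delta$, so $\nabla_zk$ and $\nabla_zw$ are $O_{-1}(\delta)$. Hence
$$W_q=O_1(\delta),\qquad W_P=2kP+O_1(\delta),\qquad W_{qP}=O_0(\delta).$$
For large $n$ we have $|W_{qP}|\le\frac12$ and $|W_q|\le\frac12|z|$. For each $\tau$, the maps
$$\Phi^-(z)=(q,P+W_q),\qquad\Phi^+(z)=(q+W_P,P)$$
are then diffeomorphisms of $\R^2$ that fix $0$, with Jacobian $1+W_{qP}\ge\frac12$. They are $O_1(1)$, hence biLipschitz with constant $CM^C$. By the chain rule, their inverses are $O_1(1)$, and composition with any of these four maps preserves each class $O_j(\lambda)$.

We define $G^\pm(\tau,z)$ by
\begin{equation}\label{EG}
G^-=\tfrac12P^2-wqP,\qquad G^+\circ\Phi^++G^-\circ\Phi^-=W_\tau+PW_P-W,
\end{equation}
and we set $H(\pm t,q,p)=t^{-2}G^\pm(\log t,q,tp)$ for $t>0$.

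\smallskip\noindent\emph{Estimates.}
Where $k$ is locally equal to $1$, we have $\Phi^-(z)=z$ and $G^-=G^+\circ\Phi^+=\frac12P^2$. So $G^\pm-\frac12P^2$ is supported in
$$\log n\le\tau\le\log R,\qquad |z|\le CM^Ce^{-1/\delta}\le\tfrac18.$$
In particular $H$ extends smoothly by $H_\circ$ at $t=0$, and (1) holds.

By Taylor's formula, $G^-\circ\Phi^-=G^-+O_2(\delta)$. Since $k_\tau+k-1=2kw$, equation \eqref{EG} gives
\begin{align*}
G^+\circ\Phi^+&=(k_\tau+k-\tfrac12)P^2+wqP+O_2(\delta)\\
&=\tfrac12P^2+w\,(q+2kP)P+O_2(\delta)=\tfrac12P^2+w\,(q+W_P)P+O_2(\delta).
\end{align*}
That is, $G^+=\frac12P^2+\tilde wqP+O_2(\delta)$, where $\tilde w=w\circ(\Phi^+)^{-1}$ is $O_0(1)$ and $\nabla_z\tilde w=O_{-1}(\delta)$. Therefore
$$G^\pm_{PP}=1+O_0(\delta)\qquad\text{and}\qquad G^\pm=O_2(1).$$
In view of the support, the derivatives of $G^\pm-\frac12P^2$ of order at most $2$ are bounded by $CM^C$. Going back to the variables $(t,q,p)$, we get (2) for large $n$.

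\smallskip\noindent\emph{Transparency.}
For $t>0$, let $S(t,q,p)=qp+t^{-1}W(\log t,q,tp)$. The second equation of \eqref{EG} reads
$$S_t=H(t,S_p,p)+H(-t,q,S_q).$$
Follow one orbit of $H$ backwards and one forwards, and call $(q^\pm,p^\pm)$ their positions at times $\pm t$. This evolution is Hamiltonian, with positions $(q^-,p^+)$, momenta $(p^-,q^+)$ and Hamiltonian $-H(t,q^+,p^+)-H(-t,q^-,p^-)$. The equation above is its Hamilton--Jacobi equation.

For $t\le n$ we have $S=qp+tp^2$, and the flow of $H$ from $-t$ to $t$ maps $(q,S_q)$ to $(S_p,p)$. By (H2), this remains true for all $t>0$. For $t\ge R$ we have again $S=qp+tp^2$, so this flow preserves $p$.

The set $U=\{|q-tp|\le\frac14\}$ contains the support of $H-H_\circ$. Its complement is a union of free orbits, so $U$ is invariant. The translates of $U$ by integers in $q$ are pairwise disjoint. We now replace $H-H_\circ$ by the sum of its integer translates in $q$. Every new orbit is a translate of an old one. We thus get a transparent Hamiltonian on $\R\times\A$ that satisfies (1) and (2).

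\smallskip\noindent\emph{The two orbits.}
If $|z|\le e^{-5/(2\delta)}$, then $z$ and $(\Phi^+)^{-1}(z)$ have norm less than $e^{-2/\delta}$. The remainders above vanish there, and
$$H=\tfrac12p^2+w_*\,qp/t,\qquad\text{where } w_*=(k_*'+k_*-1)/(2k_*).$$
So $q=p=0$ is an orbit, and $I_H(0,0,0)=0$. For $t>0$, let
$$T(t)=t\exp\int_{\log t}^\infty\Big(1-\frac1{k_*}\Big)d\tau .$$
Then $T'=T/(tk_*)$ and $\partial_\tau\log T'=-2w_*$. Moreover $T$ is linear on $(0,n]$, and $T(t)=t$ for $t\ge R$. Put
$$p(t)=c\sqrt{T'(|t|)},\qquad q(t)=t\,k_*\,p(t).$$
We have $\dot p=-w_*p/t$ and $\dot q=(k_*+k_*'-k_*w_*)p=p+w_*q/t$. These are Hamilton's equations in the region above.

For $0<t\le R$ we have $T'(t)\le R/t$. Hence, for $|t|\le R$, we get $|tp|\le cR$ and
$$|z|\le(2+M)cR=(2+M)e^{-3/\delta}<e^{-5/(2\delta)}.$$
So $(q,p)$ is an orbit of $H$ on $[-R,R]$. It has momentum $c$ at $t=R$, and it passes through $(0,p_*)$ at $t=0$, where $p_*=c\sqrt{T'(0)}$. We have $c\le p_*=p(n)\le cR/n\le1/n$. Finally
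$$\log T'(0)=\int_\R\Big(1-\frac1{k_*}\Big)d\tau\ge\frac M{M+1}\log\frac R{e^2n},$$
which gives (3).
\end{proof}

\subsection{Shortening the time}
The next lemma compresses the outer part of a transparent Hamiltonian by a fixed factor, and enlarges its support in $p$. Its last conclusion will let us apply it $n$ times.

\begin{lemma}\label{Lshort}
There is $C_0\ge1$ such that, for every small $\eps>0$, there is $\beta>0$ with the following property. Let $n\ge3$, let $t_0,\ell>0$ and $Z=\{|t|\ge t_0\}$. Let $K$ be transparent. Assume that, on $Z$, $\|K-H_\circ\|_{C^2}\le1$ and $K=H_\circ$ whenever $|p|\ge\frac1n$ or $|t|\ge t_0+\ell$. Then there is a transparent $\tilde K$ such that
\begin{enumerate}
\item $\tilde K=K$ and $I_{\tilde K}=I_K$ for $|t|\le t_0$;
\item on $Z$, $\|\tilde K-H_\circ\|_{C^2}\le2$ and $\tilde K=H_\circ$ whenever $|p|\ge1$ or $|t|\ge t_0+\frac\ell{1+\beta}+1$;
\item $\sup_Z|\tilde K_{pp}-1|\le\max\big(C_0\eps,\ \sup_Z|K_{pp}-1|+C_0\eps/n\big)$.
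\end{enumerate}
\end{lemma}

\begin{proof}
We modify $K$ for $t\ge t_0$ without changing the final momentum of any orbit issued from time $t_0$. The same construction, applied to the reversed Hamiltonian $K(-t,q,-p)$, treats $t\le-t_0$. Together they give transparency and (1). We translate time so that $t_0=0$. The constants in $O(\cdot)$ below are absolute.

\smallskip\noindent\emph{A change of space and time.}
By the implicit function theorem, there is a smooth function $\gamma$ near $0$, with $\gamma(0)=0$, such that
$$\int_\T\big(1+\gamma(x)+x\cos2\pi X\big)^{-1/2}dX=1.$$
The strict Jensen inequality gives $\gamma(x)>0$ for $x\ne0$. Fix a smooth non-zero $\xi:\T\to\R$ that has zero mean and vanishes near $0$. Put
$$\beta=\int_\T\gamma(\eps\xi(t))\,dt>0,\qquad t_1=\lceil\ell/(1+\beta)\rceil .$$
Let $m(t,X)=1+\gamma(\eps\xi(t))+\eps\xi(t)\cos2\pi X$ for $0\le t\le t_1$, and $m=1$ for $t\ge t_1$. The relations
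$$q=\int_0^Xm(t,x)^{-1/2}dx,\qquad T=\int_0^tm(t',X)\,dt'$$
define a diffeomorphism $\chi:(t,q)\mapsto(T,X)$ of $[0,\infty)\times\T$. It is the identity near $t=0$, and it equals $(t+\beta t_1,q)$ for $t\ge t_1$. As $\xi$ has a bounded primitive, $\|D\chi-\mathrm{Id}\|_{C^2}=O(\eps)$, whatever $t_1$ is. Factoring $\chi$ through $(t,X)$, we see that $X_q=m^{1/2}$ and
\begin{equation}\label{Edet}
\det D\chi=m^{3/2}=X_q^3.
\end{equation}

\smallskip\noindent\emph{The new Hamiltonian.}
Fix a smooth $\zeta:\R\to[0,1]$ equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. For each $P\in\R$, consider the following $1$-forms in $(t,q)$:
$$\sigma_P=P\,dq-K(t,q,P)\,dt,\qquad
\hat\sigma_P=(1-\zeta(P))\,\sigma_P+\zeta(P)\,\chi^*\sigma_P=\hat p\,dq-\hat K\,dt.$$
Write $K^\chi(t,q,P)=K(\chi(t,q),P)$. Since $K=K^\chi=H_\circ$ where $\zeta\ne1$,
$$\hat p=P+\zeta\,\big((X_q-1)P-T_qK^\chi\big),\qquad
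\hat K=K^\chi+\zeta\,\big((T_t-1)K^\chi-X_tP\big).$$
The differences $\hat p-P$ and $\hat K-K^\chi$ vanish for $|P|\ge1$ and are $O(\eps)$ in $C^2$ norm. So $P\mapsto\hat p$ is a diffeomorphism of $\R$, and we can define $\tilde K$ by
$$\tilde K\big(t,q,\hat p(t,q,P)\big)=\hat K(t,q,P).$$
It equals $K$ near $t=0$. It equals $H_\circ$ for $|p|\ge1$, and also for $t\ge t_1$, because then $T\ge\ell$. The chain rule gives $\|\tilde K-H_\circ\|_{C^2}\le1+O(\eps)$. This proves (2).

Where $|P|\ge\frac1n$, we have $K^\chi=H_\circ$ and so $\tilde K_{pp}=1+O(\eps)$. Where $|P|\le\frac1n$, we have $\zeta=1$. With the derivatives of $K$ taken at $(\chi(t,q),P)$, we compute
$$\tilde K_p=\frac{T_tK_p-X_t}{X_q-T_qK_p},\qquad
\tilde K_{pp}=\frac{K_{pp}\det D\chi}{(X_q-T_qK_p)^3}=K_{pp}\Big(1-\frac{T_qK_p}{X_q}\Big)^{-3},$$
the last equality being \eqref{Edet}. There $|K_p|\le\frac5n$, because $|K_{pp}|\le2$ and $K_p=\frac1n$ at $P=\frac1n$. As $T_q=O(\eps)$, we get $\tilde K_{pp}=K_{pp}+O(\eps/n)$. This proves (3).

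\smallskip\noindent\emph{The final momenta.}
If $|P|\ge\frac1n$, the form $\sigma_P$ is closed, hence so is $\hat\sigma_P$. By (H2), applied on the universal cover, the graph $p=\hat p(t,q,P)$ is invariant under the flow of $\tilde K$. At $t=0$ and for $t\ge t_1$, it is the circle $p=P$. So an orbit with initial momentum $P$ has final momentum $P$, for $\tilde K$ as for $K$.

The other orbits of $K$ stay in $|P|<\frac1n$. In this region, the diffeomorphism $(t,q,\hat p)\mapsto(\chi(t,q),P)$ pulls back $P\,dX-K\,dT$ to $p\,dq-\tilde K\,dt$. By (H1), it maps orbits of $\tilde K$ to orbits of $K$. It is the identity at $t=0$ and a time translation for $t\ge t_1$. So the final momenta agree again.
\end{proof}

\subsection{Proof of Proposition \ref{Pham}}
For $\lambda>0$, put $H^{[\lambda]}(t,q,p)=\lambda^2H(\lambda t,q,p/\lambda)$. The orbits of $H^{[\lambda]}$ are the curves $(q(\lambda t),\lambda p(\lambda t))$, where $(q,p)$ is an orbit of $H$. This rescaling fixes $H_\circ$ and preserves transparency. It multiplies the derivative $\partial_t^i\partial_q^j\partial_p^l$ by $\lambda^{2+i-l}$. Among derivatives of order at most $2$, this exponent is $0$ for $\partial_p^2$ and at least $1$ for all the others.

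Fix a small $\eps'>0$ with $2C_0\eps'\le\min(\eps,1)$, and let $\beta$ be given by Lemma \ref{Lshort} for $\eps'$. For a large integer $n$, put
$$N=n^{n+1},\qquad R=(1+\beta)^nN,\qquad\lambda_j=N/n^j.$$
Let $H_0$, $c$, $p_*$ be given by Lemma \ref{Lfocus}. For $j=1,\dots,n$, we apply Lemma \ref{Lshort} to $K=H_{j-1}^{[\lambda_j]}$ with $t_0=n^j$, and we define $H_j$ by $H_j^{[\lambda_j]}=\tilde K$. In the original variables, the zone $Z$ is always $\{|t|\ge N\}$.

Let us check the hypotheses by induction. We have $|\partial_p^2H_0-1|\le n^{-1/4}\le C_0\eps'$, and conclusion (3) of Lemma \ref{Lshort} gives
$$|\partial_p^2H_j-1|\le C_0\eps'(1+j/n)\le\min(\eps,1).$$
The bounds in Lemma \ref{Lfocus}(2) and the condition $|tp|\le1$ are invariant under rescaling. So for $j=1$, on $Z$, the function $K-H_\circ$ vanishes for $|p|\ge\frac1n$ and its other derivatives of order at most $2$ are bounded by $n^{-1/2}$. For $j>1$, $K$ is the previous $\tilde K$ rescaled by $\frac1n$, and the same holds with the bound $\frac2n$.

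Let $H=H_n$. The function $H_j-H_\circ$ vanishes for $|t|\ge N+\ell_j$, where $\ell_0=R$ and $\ell_j=\ell_{j-1}/(1+\beta)+\lambda_j$. Thus $\ell_n\le N+\sum_{j\geq1}\lambda_j\le2N$.

For $|t|\le N$ we have $H=H_0$. For $|t|\ge N$ we use Lemma \ref{Lshort}(2) and $\lambda_n=n$. In both zones, $H-H_\circ$ vanishes for $|p|\ge\frac1n$, and its derivatives of order at most $2$ other than $\partial_p^2$ are bounded by $\max(n^{-1/2},\frac2n)$. This proves (1) for large $n$. We also have $c\le p_*\le\frac1n\le\eps$. Point (2) holds because $I_H=I_{H_0}$ at $t=0$.

Finally, by Lemma \ref{Lfocus}(3),
$$\frac{p_*^4}{Nc^3}\ge\frac{c\,R^{2-2/M}}{e^4n^2N}=(1+\beta)^n\,\frac{e^{-3\sqrt n}\,R^{-2/M}}{e^4n^2}.$$
Here $\beta>0$ does not depend on $n$, and $M^{-1}\log R=O(n/\log n)$. The right-hand side is therefore $(1+\beta)^ne^{-o(n)}$, which tends to infinity. This proves (3).\qed

\section{Proof of Theorem \ref{Tsharp}}\label{Ssharp}

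\subsection{From a transparent Hamiltonian to a twist map}
Let $\eps$ be small, and let $H,N,c,p_*$ be given by Proposition \ref{Pham}. Put $L=8N$. We have $H=H_\circ$ and $I_H=p$ if $|t|\ge3N$ or $|p|\ge\eps$. So we can restrict $H$ and $I_H$ to $|t|\le4N$ and regard them as smooth functions $H$, $I$ with $t\in\R/L\Z$. The function $I$ is a first integral with no critical point.

On $\{|p|\le\frac14\}$ we have $1-H_p\in[\frac12,2]$, and we introduce the coordinates
$$t'=t-q\in\T,\qquad x=t\in\R/L\Z,\qquad y=p-H(t,q,p).$$
Solving for $p$ gives $p=G(t',x,y)$, where $G$ is defined at least for $|y|\le\frac18$. We have
$$p\,dq-H\,dt=y\,dx-G\,dt'.$$
By (H1), $I$ is a first integral of the Hamiltonian $G$, which is $1$-periodic in its time $t'$.

For $H_\circ$, the same procedure gives $G_\circ(y)=1-\sqrt{1-2y}=y+\frac12y^2+O(y^3)$. By the implicit function theorem, $\|G-G_\circ\|_{C^2}=O(\eps)$, with a constant independent of $L$. Moreover $G=G_\circ$ and $I=G_\circ(y)$ for $|y|\ge\frac32\eps$. With the cut-off $\zeta$ of Lemma \ref{Lshort}, let
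$$\tilde G=y+\tfrac12y^2+\zeta\Big(\frac y{4\eps}\Big)\big(G-y-\tfrac12y^2\big),\qquad y\in\R.$$
This Hamiltonian equals $G$ for $|y|\le2\eps$ and depends only on $y$ for $|y|\ge2\eps$. It is $O(\eps)$-close to $y+\frac12y^2$ in $C^2$ norm. Its flow from $t'=0$ to $t'=1$ is therefore $O(\eps)$-close in $C^1$ norm to $(x,y)\mapsto(x+1+y,y)$, and equals this map for $|y|\ge4\eps$.

Let $f$ be this time-one map, written in the coordinates
$$(\theta,r)=\Big(\frac xL,\frac{1+y}L\Big)\in\A .$$
It is a smooth symplectic twist diffeomorphism with $\|f-f_0\|_{C^1}=O(\eps)$, and $f=f_0$ outside the strip $|r-\frac1L|\le\frac{4\eps}L$.

Let us check that $f$ is $C^0$-integrable. For $|y|\ge2\eps$, the horizontal circles are invariant. On the annulus $\{t'=0,\ |y|\le2\eps\}$, the invariant function $I$ has no critical point. Indeed $dI\ne0$, and $dI$ vanishes on the direction of the flow, which is transverse to this annulus. Near the boundary, $I=G_\circ(y)$. So the level sets of $I$ form a smooth product foliation of this annulus by invariant essential circles. By Birkhoff's theorem, they are graphs.

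\subsection{The gap between two leaves}
Let $a<b$ be the labels of the leaves $\{I=0\}$ and $\{I=c\}$. They contain the points $(x,y)=(0,0)$ and $(x,y)=(0,p_*-\frac12p_*^2)$ respectively. Hence
$$\eta_b(0)-\eta_a(0)\ge\frac{p_*}{2L}.$$
The set $\{0<I<c\}$ lies in $\{|p|\le\eps\}$. Each of its slices at fixed $t$ has area $c$, so its volume for $dt\,dq\,dp$ is $Lc$. As $1-H_p\le2$, its volume for $dt'dx\,dy$ is at most $2Lc$. Its slices at fixed $t'\in\T$ all have the same area, because the flow of $G$ maps them to one another. This area is thus at most $2Lc$. In the coordinates $(\theta,r)$, this means $b-a\le2c/L$. By Proposition \ref{Pham}(3),
\begin{equation}\label{Efinal}
\frac{\big(\eta_b(0)-\eta_a(0)\big)^4}{(b-a)^3}\ge\frac{p_*^4}{2^7Lc^3}\ge2^{-10}A.
\end{equation}

\subsection{End of the proof}
We perform this construction for a sequence of small $\eps_j\to0$ and a sequence $A_j\to\infty$. As $L_j\ge A_j$, we may choose the $A_j$ inductively so that $L_{j+1}\ge4L_j$. The strips $|r-1/L_j|\le4\eps_j/L_j$ are then pairwise disjoint and shrink to $\T\times\{0\}$. Let $f$ be the $j$-th map $f_j$ on the $j$-th strip, for $j\ge1$, and $f_0$ elsewhere.

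The perturbations $f_j-f_0$ have disjoint supports, and their $C^1$ norms tend to $0$. Their sum therefore converges in $C^1$ norm. So $f$ is a $C^1$ symplectic twist diffeomorphism, smooth outside $\T\times\{0\}$, and $\|f-f_0\|_{C^1}=O(\sup_j\eps_j)$ is as small as we wish.

The foliations of the strips, completed by horizontal circles, form a foliation of $\A$ by invariant graphs. It is continuous along $\T\times\{0\}$ too, because the strips shrink to this circle. Hence $f$ is $C^0$-integrable. The labels $a_j<b_j$ found in the $j$-th strip tend to $0$, and \eqref{Efinal} gives the first limit of Theorem \ref{Tsharp}. The second limit follows from the first and from \eqref{Egap}.\qed

\end{document}
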